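\documentclass[a4paper, 10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ax}{\mathcal{A}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Circular Orderability of One-Relator Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every one-relator group acts faithfully on the circle by orientation-preserving homeomorphisms. The torsion-free case is classical, and we settle the case with torsion. More generally, if $A$ and $B$ are countable left-orderable groups and $w\in A*B$ is not conjugate into a factor, then $(A*B)/\ncl{w^n}$ is circularly orderable for every $n\geq 2$. The proof constructs an action of this quotient on a real tree whose branch points carry invariant cyclic orders. From the same action we deduce that every torsion-free subgroup of the quotient is left-orderable.
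\end{abstract}

\maketitle

\section{Introduction}

A group is \emph{circularly orderable} if its elements can be arranged in a cyclic order that left multiplication preserves. For a countable group, this amounts to having a faithful action on $S^1$ by orientation-preserving homeomorphisms. Every left-orderable group is circularly orderable, but a circularly orderable group may also contain torsion, as long as its finite subgroups are cyclic. We refer to \cite{Cal} for these facts. All groups in this paper are countable, and all actions on intervals and circles preserve orientation.

The groups that we consider are defined by a single relation.

\begin{definition}
Let $A$ and $B$ be groups, and let $r\in A*B$ be an element that is not conjugate into $A$ or $B$. The quotient $(A*B)/\ncl{r}$ is a \emph{one-relator product} of $A$ and $B$. A \emph{one-relator group} is the quotient of a free group $F$ by the normal closure of one element.
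\end{definition}

Write the relator of a one-relator group as $w^n$, where $w$ is not a proper power. If $n=1$, the group is locally indicable by work of Brodski\u{\i} \cite{Bro} and Howie \cite{How}, and hence left-orderable by the Burns--Hale theorem \cite{BH}. If $n\geq2$, the group has torsion, and every element of finite order is conjugate to a power of $w$ \cite{KMS}. Such a group has no faithful action on the line, and the question is whether it has one on the circle. As far as we know, this has remained open. We show that the answer is always positive.

\begin{theorem}\label{theorem: one-relator}
Every one-relator group acts faithfully on the circle. Equivalently, every one-relator group is circularly orderable.
\end{theorem}

This follows from a more precise statement about one-relator products, in which the factors need not be free, or even locally indicable.

\begin{theorem}\label{theorem: main}
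Let $A$ and $B$ be left-orderable groups, and let $w\in A*B$ be neither a proper power nor conjugate into a factor. Let $n\geq2$, let $k$ be coprime to $n$, and put $G=(A*B)/\ncl{w^n}$. Then $A$ and $B$ embed in $G$, and $G$ has a faithful action on $S^1$ in which $w$ is the rotation by $2\pi k/n$ and each of the subgroups $A$, $B$ has a global fixed point.
\end{theorem}

\begin{remark}
One cannot allow the factors to be merely circularly orderable: the group $\langle a,b\mid a^2,b^2,(ab)^n\rangle$ is finite and non-cyclic for every $n\geq 2$. Nor can one allow $w$ to lie in a factor: the braid group $B_3$ is left-orderable, while $B_3/\ncl{\sigma_1^2}$ is the symmetric group $S_3$.
\end{remark}

Some cases of Theorem \ref{theorem: one-relator} with torsion follow from known results. The fundamental group of a closed orientable hyperbolic orbifold with one cone point is a one-relator subgroup of $\mathrm{PSL}_2(\R)$. If $w\notin[F,F]$, there is a homomorphism $F/\ncl{w^n}\to\R/\Z$ taking $w$ to $1/n$. Its kernel is torsion-free, and hence locally indicable by \cite{Bro}, and this yields a circular order. When $w\in[F,F]$, however, $w$ acts trivially in every action of $F/\ncl{w^n}$ on $S^1$ with an invariant probability measure, so a different source of actions is needed. For free groups, Heuer \cite{Heu} constructed circle actions in which a given element has large translation number. But control of the rotation number of $w$ only provides a periodic orbit, whereas we need $w^n$ to be the identity on the whole circle.

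Our proof starts from an invariant linear order on the translates of the axis of $w$ in the Bass--Serre tree. For free groups, such orders appear in the stackings of Louder--Wilton \cite{LW} and in work of Antol\'{\i}n--Dicks--\v{S}uni\'{c} \cite{ADS}. Chen--Lodha \cite{CL} extended stackings to free products of left-orderable groups. We use the order to glue intervals into a real tree, on which $w$ fixes a point and shifts the directions at that point. The main step is to show that the quotient of this tree by $\ncl{w^n}$ is again a tree, with exactly $2n$ directions at each branch point. Cyclic orders on these directions then give a circular order on the tips of the tree, as in Calegari--Dunfield \cite{CD}. The freedom in the choice of $k$ comes from rearranging the directions, an idea used for link groups by Boyer--Gordon--Hu \cite{BGH}.

The quotient tree is also oriented, which lets us determine the subgroups of $G$ that act faithfully on the line. For one-relator groups, the following statement is a consequence of \cite{Bro}.

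\begin{theorem}\label{theorem: subgroups}
Let $G$ be as in Theorem \ref{theorem: main}. A subgroup of $G$ is left-orderable if and only if it is torsion-free.
\end{theorem}

\subsection*{Outline} Section \ref{section: prelim} collects facts about orders and trees, and constructs the order on axes. Theorems \ref{theorem: main} and \ref{theorem: one-relator} are proved in Section \ref{section: main}, and Theorem \ref{theorem: subgroups} in Section \ref{section: left}. We end with some questions in Section \ref{section: questions}.

\section{Preliminaries}\label{section: prelim}

\subsection{Orders and actions}

A \emph{circular order} on a set $S$ is an alternating function $\omega\colon S^3\to\{-1,0,1\}$ that is nonzero on triples of distinct elements and satisfies
\begin{equation}\label{eq: cocycle}
\omega(y,z,u)-\omega(x,z,u)+\omega(x,y,u)-\omega(x,y,z)=0 .
\end{equation}
If each point of a linearly (resp.\ circularly) ordered set is replaced by a linearly ordered set, the result is again linearly (resp.\ circularly) ordered. We will use the following standard consequences.

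\begin{lemma}\label{lemma: realization}
Let a group $H$ act on a nonempty countable set $S$.
\begin{enumerate}
\item If $H$ preserves a linear order on $S$, then there are an action of $H$ on $[0,1]$ and an equivariant increasing injection $S\to(0,1)$.
\item If $H$ preserves a circular order on $S$, then there are an action of $H$ on $S^1$ and an equivariant order-preserving injection $S\to S^1$.
\item If $H$ preserves a linear order on $S$ and some point $x\in S$ has left-orderable stabilizer, then $H$ is left-orderable.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace each point of $S$ by a copy of $\Q$. The ordered set $S\times\Q$ is isomorphic to $\Q\cap(0,1)$ in case (1) and to $\Q/\Z$ in case (2), and its automorphisms extend uniquely to homeomorphisms of $[0,1]$ or of $S^1$. For (3), declare $g<g'$ if $gx<g'x$, or if $gx=g'x$ and $g^{-1}g'$ is positive in the stabilizer.
\end{proof}

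A subgroup $K\leq H$ is \emph{relatively convex} if $H/K$ has an $H$-invariant linear order. For example, point stabilizers of actions on $\R$ are relatively convex. Using lexicographic orders, one sees that relative convexity is transitive, and that any intersection of relatively convex subgroups is relatively convex (well-order the family).

\subsection{Real trees}

Let $D$ be an $\R$-tree. Two points $p,q\in D$ are joined by a unique arc, the \emph{segment} $[p,q]$. Three points have a \emph{median}, which is the unique point common to the three segments between them. The \emph{directions} at $p$ are the components of $D\setminus\{p\}$, or equivalently the germs of nondegenerate segments starting at $p$.

By an \emph{automorphism} of $D$ we mean a bijection that maps each segment homeomorphically onto a segment. We stress that automorphisms need not be isometries. They preserve medians and act on directions. The next lemma is a version of a construction in \cite{CD}.

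\begin{lemma}\label{lemma: planar}
Let a group $H$ act on an $\R$-tree $D$ by automorphisms. Suppose that, at each point with at least three directions, the directions are circularly ordered, and that $H$ preserves these orders. Let $E\subset D$ be an invariant set of points, each of which has exactly one direction. Then $E$ has an $H$-invariant circular order.
\end{lemma}

\begin{proof}
No point of $E$ is interior to a segment. Hence three distinct points $x,y,z\in E$ lie in three distinct directions at their median. Let $\omega(x,y,z)$ be the orientation of these directions, and put $\omega=0$ on triples with a repetition. This function is invariant and alternating. The left side of \eqref{eq: cocycle} is then alternating as well, so it suffices to check \eqref{eq: cocycle} for four distinct points, labelled as we please.

Four such points span a finite tree which has either one vertex of valence four or two vertices of valence three. In the first case, \eqref{eq: cocycle} is the same identity for the directions at that vertex. In the second case, label the points so that $x,y$ are adjacent to one vertex and $z,u$ to the other. Then $\omega(x,y,z)=\omega(x,y,u)$ and $\omega(x,z,u)=\omega(y,z,u)$, which gives \eqref{eq: cocycle}.
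\end{proof}

\subsection{Ordering the axes}\label{subsection: axes}

From now on $A,B,w,n,k$ are as in Theorem \ref{theorem: main}, and we write
\[
\Gamma=A*B,\qquad N=\ncl{w^n},\qquad G=\Gamma/N .
\]
A free product of left-orderable groups is left-orderable (Vinogradov's theorem, see \cite{DS}). In particular $\Gamma$ is torsion-free.

Let $T$ be the Bass--Serre tree of $A*B$ \cite{Ser}, with vertex set $V$ and graph distance $\dist$. The group $\Gamma$ acts freely and transitively on the edges of $T$. The element $w$ translates along a line $\ell_0\subset T$ by a distance $\lambda\geq2$. The stabilizer of $\ell_0$ is torsion-free and acts faithfully on $\ell_0$, so it is infinite cyclic. Since $w$ is not a proper power, this stabilizer is $\langle w\rangle$.

We call the translates of $\ell_0$ \emph{axes}, and denote the set of axes by $\Ax\cong\Gamma/\langle w\rangle$. For $\ell=\gamma\ell_0$ we write $w_\ell=\gamma w\gamma^{-1}$. The next proposition is proved for free groups in \cite{ADS}, and is a form of the existence of relative stackings in \cite{CL}. We include a short proof.

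\begin{proposition}\label{proposition: height}
There are an action of $\Gamma$ on $[0,1]$ and an equivariant injection $h\colon\Ax\to(0,1)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma: realization}, it is enough to show that $\langle w\rangle$ is relatively convex in $\Gamma$. Let $H$ be the intersection of all relatively convex subgroups that contain $w$. Suppose that $H=H_1*H_2$ with both factors nontrivial. Each $H_i$ is left-orderable, so it has an action $\alpha_i$ on $\R$ for which $0$ is not a global fixed point. Let $\bar\alpha_i$ be the conjugate of $\alpha_i$ by $x\mapsto-x$.

Any action $\alpha$ on $\R$ can be deformed to the trivial action. Indeed, for $0<t<\infty$, conjugate $\alpha$ by the homeomorphism $x\mapsto t\tanh(x/t)$ from $\R$ to $(-t,t)$, and extend by the identity to obtain an action $\alpha^t$ on $\R$. Let $\alpha^0$ be trivial and let $\alpha^\infty=\alpha$. Then $(t,x)\mapsto\alpha^t(g)(x)$ is continuous on $[0,\infty]\times\R$ for each $g$. In particular, $\alpha_i$ can be deformed to $\bar\alpha_i$. Deforming one factor at a time, we get a path of actions of $H$,
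\[
(\alpha_1,\alpha_2)\ \rightsquigarrow\ (\alpha_1,\bar\alpha_2)\ \rightsquigarrow\ (\bar\alpha_1,\bar\alpha_2),
\]
none of which has $0$ as a global fixed point. The number $w(0)$ varies continuously along the path, and its final value is the negative of its initial value. So $w(0)=0$ for one of these actions. The stabilizer of $0$ is then a proper relatively convex subgroup of $H$ containing $w$. By transitivity, this contradicts the definition of $H$.

Thus $H$ is freely indecomposable. By the Kurosh subgroup theorem, it is conjugate into a factor or infinite cyclic. Our assumptions on $w$ now force $H=\langle w\rangle$.
\end{proof}

\section{Proof of Theorem \ref{theorem: main}}\label{section: main}

We first build an $\R$-tree $\Lambda$ on which $\Gamma$ acts. We then find a subtree $D$ that meets each $N$-orbit exactly once, and apply Lemma \ref{lemma: planar} to the resulting action of $G$ on $D$.

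\subsection{A tree made of intervals}

Fix $h$ as in Proposition \ref{proposition: height}. The edges of $\ell_0$ form $\lambda$ orbits under $\langle w\rangle$. Therefore the pairs $(e,\ell)$, where $e$ is an edge of an axis $\ell$, form $\lambda$ orbits under $\Gamma$. Since $\Gamma$ acts freely and transitively on edges, each edge lies on exactly $\lambda$ axes, one for each orbit of pairs.

\begin{definition}
For an edge $e$ of $T$, let $I_e\subset(0,1)$ be the smallest closed interval containing $h(\ell)$ for all axes $\ell$ through $e$. An edge $e$ of $\ell$ is a \emph{top edge of $\ell$} if $h(\ell)=\max I_e$, and a \emph{bottom edge of $\ell$} if $h(\ell)=\min I_e$. The top and bottom edges of $\ell$ are its \emph{marks}.
\end{definition}

By the count above, the top edges of $\ell$ form a single $\langle w_\ell\rangle$-orbit, and so do the bottom edges. These orbits are different because $\lambda\geq2$ and $h$ is injective. Hence top and bottom edges alternate along $\ell$. We number the marks of each axis $\ell$ by consecutive integers, so that the bottom edges are even and $w_\ell$ adds $2$. Every element of $\Gamma$ respects these numberings up to adding an even constant.

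For $v\in V$, the nearest vertex of $\ell$ lies between two consecutive marks. We call these the two marks of $\ell$ \emph{next to} $v$.

Now take a copy $C_v=\{v\}\times[0,1]$ of the unit interval for each $v\in V$. Whenever an edge $e$ joins $u$ and $v$, identify $(u,s)$ with $(v,s)$ for all $s\in I_e$. Let $\Lambda$ be the resulting space. (A similar gluing produces the tree associated with a system of isometries in \cite{GL}.) Since $T$ is a tree,
\begin{equation}\label{eq: gluing}
(u,s)=(v,t)\text{ in }\Lambda\quad\Longleftrightarrow\quad s=t,\text{ and } s\in I_e\text{ for every edge $e$ between $u$ and $v$.}
\end{equation}
We call the sets $C_v$ \emph{columns}, and their subsegments \emph{vertical}.

For a finite subtree $S\subset T$, let $\Lambda_S$ be the union of the columns over $S$. Adding one edge to $S$ attaches two new segments to $\Lambda_S$, each at one point. So each $\Lambda_S$ is a finite metric tree, and $\Lambda$ is an $\R$-tree in which every $\Lambda_S$ is convex. In particular, every segment of $\Lambda$ is a concatenation of finitely many vertical segments. Each direction is therefore \emph{upward} or \emph{downward}, according to whether the second coordinate initially increases or decreases.

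The formula $\gamma(v,s)=(\gamma v,\gamma s)$ defines an action of $\Gamma$ on $\Lambda$. Each $\gamma$ is a bijection that is continuous on every column, and hence on every segment. It is thus an automorphism of $\Lambda$, and it takes upward directions to upward directions.

\begin{definition}
The points $(v,1)$ are the \emph{tips} of $\Lambda$. The \emph{center} of an axis $\ell$ is the point $c_\ell=(v,h(\ell))$, where $v$ is any vertex of $\ell$.
\end{definition}

The center is well defined by \eqref{eq: gluing}. Since $h$ is injective, it determines $\ell$, and its stabilizer in $\Gamma$ is $\langle w_\ell\rangle$.

\begin{lemma}\label{lemma: directions}
\hfill
\begin{enumerate}
\item A point that is not a center has at most one upward and at most one downward direction. A tip has exactly one direction.
\item The directions at $c_\ell$ correspond bijectively and equivariantly to the marks of $\ell$, with upward directions corresponding to bottom edges.
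\item If $p\in C_v$ and $p\neq c_\ell$, then the direction at $c_\ell$ containing $p$ is one of the two marks of $\ell$ next to $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in\Lambda$ have second coordinate $s$, and let $U=\{u\in V: x\in C_u\}$. By \eqref{eq: gluing}, this is the vertex set of a subtree. Every direction at $x$ is the upward or the downward germ of a column $C_u$ with $u\in U$. Again by \eqref{eq: gluing}, the upward germs of $C_u$ and $C_{u'}$ differ exactly when some edge $e$ between $u$ and $u'$ has $\max I_e=s$. Such an edge is a top edge of an axis $\ell$ with $h(\ell)=s$, and then $x=c_\ell$. The same holds for downward germs and bottom edges. This proves (1).

If $x=c_\ell$, then $U$ contains the vertices of $\ell$, and $\ell$ is the only axis with $h(\ell)=s$. So the upward germs of $C_u$ and $C_{u'}$ agree exactly when no top edge of $\ell$ separates $u$ from $u'$, that is, when $u$ and $u'$ are next to the same bottom edge. We assign that bottom edge to the germ. In the same way, we assign to the downward germ of $C_u$ the top edge next to $u$. This proves (2).

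For (3), let $S$ be the shortest path in $T$ from $v$ to $\ell$. The convex set $\Lambda_S$ contains $p$ and $c_\ell$, so $[c_\ell,p]$ begins in a column $C_u$ with $u\in S$. The vertices $u$ and $v$ are next to the same marks.
\end{proof}

We use (2) to regard the directions at a center as integers. By (3), the two directions of a column passing through a center differ by $\pm1$.

For $p\in\Lambda$, put $N_p=\langle w_\ell^{\,n}\rangle$ if $p=c_\ell$, and $N_p=\{1\}$ if $p$ is not a center. These subgroups generate $N$, and $\gamma N_p\gamma^{-1}=N_{\gamma p}$. The group $N_p$ fixes $p$ and acts freely on the directions at $p$; at a center it acts by adding multiples of $2n$. The following estimate is the essential use of the hypothesis $n\geq2$.

\begin{lemma}\label{lemma: shortening}
Let $p\in C_u$ and $q\in C_v$ be different from a center $c$. Suppose that a nontrivial element $r\in N_c$ takes the direction at $c$ containing $q$ to the direction containing $p$. Then $\dist(u,rv)<\dist(u,v)$.
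\end{lemma}

\begin{proof}
Let $c=c_\ell$, and let $\bar u,\bar v$ be the vertices of $\ell$ nearest to $u,v$. The points $p\in C_u$ and $rq\in C_{rv}$ lie in the same direction $d$ at $c$. By Lemma \ref{lemma: directions}(3), both $\bar u$ and $r\bar v$ lie between the marks $d-1$ and $d+1$. These two edges differ by $w_\ell$, so $\dist(\bar u,r\bar v)\leq\lambda-1$. Since $r$ translates $\ell$ by at least $n\lambda\geq2\lambda$, we get $\dist(\bar u,\bar v)\geq\lambda+1$. In particular, the path from $u$ to $v$ passes through $\bar u$ and $\bar v$. Therefore
\[
\dist(u,rv)\leq\dist(u,\ell)+(\lambda-1)+\dist(v,\ell)<\dist(u,\ell)+\dist(\bar u,\bar v)+\dist(v,\ell)=\dist(u,v).\qedhere
\]
\end{proof}

\subsection{A fundamental domain}

The groups $N_p$ resemble a rotating family in the sense of \cite{DGO}. That theory does not apply here, since our action is not isometric and the centers may be dense. We construct the quotient directly.

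Let $v_0$ be the vertex of $T$ with stabilizer $A$, and let $o=(v_0,1)$. For a center $c$, let $\delta(c)$ be the direction at $c$ containing $o$. Call a direction $d$ at $c$ \emph{allowed} if
\[
d-\delta(c)\in\{-1,0,1,\dots,2n-2\}.
\]
At all other points, every direction is allowed. Thus, at each point $p$, every $N_p$-orbit of directions contains exactly one allowed direction. Define
\[
D=\{p\in\Lambda:\text{ at each point of } [o,p]\setminus\{p\},\text{ the direction containing $p$ is allowed}\}.
\]
If $p\in D$ then $[o,p]\subset D$, so $D$ is a subtree.

\begin{lemma}\label{lemma: allowed}
Let $p\in D$.
\begin{enumerate}
\item Every nondegenerate segment $[p,q]\subset D$ leaves $p$ in an allowed direction.
\item If a vertical segment $[p,q]$ leaves $p$ in an allowed direction that does not contain $o$, then $[p,q]\subset D$.
\end{enumerate}
In particular, the directions of $D$ at $p$ are exactly the allowed directions.
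\end{lemma}

\begin{proof}
In (1), either the direction contains $o$, or $p\in[o,q]$. It is allowed in both cases. In (2), we have $[o,q]=[o,p]\cup[p,q]$. At a center interior to $[p,q]$, the directions towards $o$ and $q$ are the two directions of a column, so they differ by $\pm1$. Hence $q\in D$.
\end{proof}

We will move a segment of $\Lambda$ into $D$ piece by piece, applying an element of $N_p$ whenever it is about to leave $D$ at a point $p$.

\begin{definition}
A \emph{folding} of a segment $J\subset\Lambda$ is a function $\Phi$ that assigns to each $p\in J$ a coset $\Phi(p)\in N/N_p$, with the following property. There are a subdivision of $J$ into finitely many closed subsegments $J_i$ and elements $g_i\in N$ such that $g_iJ_i\subset D$ and $\Phi(p)=g_iN_p$ for all $p\in J_i$.
\end{definition}

Foldings restrict to subsegments, and foldings of consecutive subsegments that agree at the common endpoint can be concatenated. Moreover, if $g\in N$ and $\Phi$ is a folding of $gJ$, then $p\mapsto\Phi(gp)g$ is a folding of $J$, which we call the \emph{pullback} of $\Phi$ by $g$.

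\begin{lemma}\label{lemma: folding}
Let $J=[p,q]$ be a segment, and let $g\in N$ satisfy $gp\in D$. Then $J$ has exactly one folding with $\Phi(p)=gN_p$.
\end{lemma}

\begin{proof}
We start with uniqueness. After passing to a common subdivision and working through the pieces in order, we may assume that $J$ is nondegenerate and that two foldings are given by single elements $g_1,g_2\in gN_p$. The segments $g_1J$ and $g_2J$ lie in $D$ and start at $gp$, so their initial directions are allowed. These directions differ by $g_2g_1^{-1}\in N_{gp}$, so they are equal. Since $N_{gp}$ acts freely on directions, $g_1=g_2$.

For existence, concatenation and pullback reduce us to the case where $J$ lies in a column $C_v$, $p\in D$ and $g=1$. We argue by induction on $\dist(v_0,v)$. Let $m$ be the median of $o,p,q$. Then $[p,m]\subset[p,o]\subset D$, and we fold $[p,m]$ by the identity. If $m=q$, we are done. Otherwise, let $d$ be the direction at $m$ containing $q$. It does not contain $o$. Choose $r\in N_m$ such that $rd$ is allowed.

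\noindent\textbf{Case 1:} $rd$ does not contain $o$. Then the vertical segment $r[m,q]$ lies in $D$ by Lemma \ref{lemma: allowed}(2), and we fold $[m,q]$ by $r$.

\noindent\textbf{Case 2:} $rd$ contains $o$. Then $r\neq1$, so $m$ is a center. Lemma \ref{lemma: shortening}, applied to $o\in C_{v_0}$ and $q\in C_v$, gives $\dist(v_0,rv)<\dist(v_0,v)$. In particular, this case does not occur when $v=v_0$. By induction, the segment $r[m,q]\subset C_{rv}$ has a folding with value $N_m$ at $m$. We fold $[m,q]$ by its pullback by $r$.

In both cases the folding of $[m,q]$ has value $N_m$ at $m$, so it can be concatenated with that of $[p,m]$.
\end{proof}

\begin{proposition}\label{proposition: domain}
The subtree $D$ meets each $N$-orbit in $\Lambda$ exactly once. The stabilizer in $N$ of a point $p\in\Lambda$ is $N_p$.
\end{proposition}

\begin{proof}
For $p\in\Lambda$, let $\Phi(p)$ be the value at $p$ of the folding of $[o,p]$ whose value at $o$ is $\{1\}$. By uniqueness, $\Phi$ restricts on $[o,p]$ to this folding. Every segment $[p,q]$ is the union of a subsegment of $[o,p]$ and a subsegment of $[o,q]$, so $\Phi$ restricts to a folding on every segment. Also, $\Phi(p)=N_p$ for $p\in D$.

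Let $c$ be a center and $r\in N_c$. The function $p\mapsto\Phi(rp)r$ also restricts to a folding on every segment, and it agrees with $\Phi$ at $c$. By uniqueness on the segments $[c,p]$, it agrees with $\Phi$ everywhere. Since the groups $N_c$ generate $N$, we conclude that
\begin{equation}\label{eq: invariance}
\Phi(gp)\,g=\Phi(p)\qquad\text{for all } g\in N,\ p\in\Lambda .
\end{equation}
All elements of $\Phi(p)$ send $p$ to the same point $\pi(p)\in D\cap Np$. The map $\pi$ is the identity on $D$, and by \eqref{eq: invariance} it is constant on $N$-orbits. This proves the first claim. If $g\in N$ fixes $p$, then \eqref{eq: invariance} reads $\Phi(p)g=\Phi(p)$, so $g\in N_p$.
\end{proof}

\subsection{The circular order}

We keep the notation $\Phi$ and $\pi$. Proposition \ref{proposition: domain} identifies $D$ with the set $\Lambda/N$, so $G$ acts on $D$. The image of $\gamma\in\Gamma$ acts by $\gamma*p=\pi(\gamma p)$. By Lemma \ref{lemma: allowed}, reduction modulo $2n$ labels the directions of $D$ at each of its centers bijectively by $\Z/2n\Z$.

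\begin{proposition}\label{proposition: action}
The group $G$ acts on $D$ by automorphisms, preserving the sets of tips, of centers and of upward directions. Moreover:
\begin{enumerate}
\item At each center, an element of $G$ changes the labels of directions by an even constant.
\item The stabilizer of a center is generated by a conjugate of $w$, which adds $2$ to the labels. In particular, it is cyclic of order $n$ and acts freely on the directions at that center.
\item The groups $A$ and $B$ embed in $G$. The stabilizer of $o$ is $A$, and $B$ also fixes a tip.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\gamma\in\Gamma$ and let $J\subset D$ be a segment. Since $\Phi$ is a folding on $\gamma J$, we can cut $J$ into finitely many subsegments on each of which $p\mapsto\gamma*p$ agrees with an element of $\Gamma$. This map is therefore continuous on $J$. As it is a bijection of $D$, it is an automorphism. It preserves tips, centers and upward directions because elements of $\Gamma$ do.

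Let $c\in D$ be a center, and choose $g\in\Phi(\gamma c)$. On the germ of any segment of $D$ starting at $c$, the map $p\mapsto\gamma*p$ agrees with an element of $\Phi(\gamma c)\gamma=g\gamma N_c$. The group $N_c$ does not change directions modulo $2n$, and $g\gamma$ adds an even constant. This proves (1).

If $c=c_\ell$, then $\gamma*c=c$ exactly when $\gamma c\in Nc$, that is, when $\gamma\in N\langle w_\ell\rangle$. For $\gamma=w_\ell$ we may take $g=1$ above, so this element adds $2$ to the labels. Its $n$-th power is trivial in $G$, and (2) follows.

The groups $A$ and $B$ are the stabilizers in $\Gamma$ of two tips $o$ and $o'$ of $\Lambda$. Tips are not centers, so $A\cap N=B\cap N=\{1\}$ by Proposition \ref{proposition: domain}. The images of $A$ and $B$ are the stabilizers in $G$ of $o$ and $\pi(o')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: main}]
At each center of $D$, order the directions circularly by means of the map
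\[
\Z/2n\Z\longrightarrow\R/\Z,\qquad 2j+\varepsilon\longmapsto\frac{jk}{n}+\frac{\varepsilon}{2n}\qquad(\varepsilon=0,1).
\]
This map is injective because $k$ is coprime to $n$. Adding an even constant corresponds to a rotation of $\R/\Z$, so $G$ preserves these orders by Proposition \ref{proposition: action}(1). All other points of $D$ have at most two directions. By Lemma \ref{lemma: planar}, the countable set $E$ of tips in $D$ has a $G$-invariant circular order.

Fix a left-order on $A$. It induces a linear order on each coset $gA\subset G$, and left multiplication respects these orders. Enlarge $E$ by inserting the ordered set $gA$ immediately after the point $g*o$, for every coset $gA$. We obtain a $G$-invariant circular order on $E\sqcup G$. Lemma \ref{lemma: realization} now gives an action of $G$ on $S^1$. It has a free orbit, so it is faithful. By Proposition \ref{proposition: action}(3), the groups $A$ and $B$ embed in $G$ and each has a fixed point.

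Finally, $w$ fixes the center $\pi(c_{\ell_0})$ and adds $2$ to the labels there. Hence the points $w^j*o$, for $j\in\Z/n\Z$, are distinct and are circularly ordered like the points $jk/n\in\R/\Z$. A circle homeomorphism of finite order with such an orbit is conjugate to the rotation by $2\pi k/n$. We conjugate the action accordingly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: one-relator}]
If the relator is trivial or is not a proper power, the group is left-orderable \cite{Bro,How,BH}. It then acts faithfully on $[0,1]$, and hence on $S^1$. So consider $F/\ncl{w^n}$ with $n\geq2$, where $w$ is cyclically reduced and not a proper power. If $F$ has rank one, the group is finite cyclic. Otherwise, we may assume that $w$ involves at least two basis elements: if $w=x^{\pm1}$, replace the basis element $x$ by $xy$, where $y$ is another basis element. Let $A$ be generated by one basis element occurring in $w$, and let $B$ be generated by the others. Then $F=A*B$, and $w$ is not conjugate into a factor, so Theorem \ref{theorem: main} applies.
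\end{proof}

\section{Connection to Left-orderability}\label{section: left}

A subgroup of $G$ that rotates no center preserves \emph{linear} orders on the directions of $D$. These can be assembled into a linear order on the tips by counting cusps with signs. This method is due to Dicks--\v{S}uni\'{c} \cite{DS} for simplicial trees and to Zhao \cite{Zha} for leaf spaces of foliations. We give the argument for $D$.

\begin{proposition}\label{proposition: free}
If a subgroup $H\leq G$ acts freely on the set of centers of $D$, then $H$ is left-orderable.
\end{proposition}

\begin{proof}
Choose a linear order on the directions of $D$ at one center in each $H$-orbit, and transport these orders by $H$. Let $x,y\in E$ be distinct tips. A \emph{cusp} of $[x,y]$ is an interior point at which the directions $d_x$ and $d_y$, containing $x$ and $y$, are both upward or both downward. Every cusp is a center by Lemma \ref{lemma: directions}(1). We give it the sign $+1$ if $d_x<d_y$, and $-1$ otherwise.

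The segment $[x,y]$ consists of finitely many vertical segments. It starts by descending from $x$ and ends by ascending to $y$, so the number of its cusps is finite and odd. The sum $\kappa(x,y)$ of their signs is therefore nonzero. The function $\kappa$ is $H$-invariant, and $\kappa(y,x)=-\kappa(x,y)$.

Let $x,y,z\in E$ be distinct, with median $m$. We claim that
\[
\kappa(x,y)+\kappa(y,z)+\kappa(z,x)=\pm1 .
\]
A cusp other than $m$ is traversed once in each sense, and its two contributions cancel. If the three directions at $m$ are not all of the same type, then $m$ is a cusp of exactly one of the three segments. If they are of the same type, then $m$ is a cusp of all three, and the three signs are not all equal because the directions are linearly ordered. This proves the claim.

Declare $x<y$ when $\kappa(x,y)>0$. If $x<y$ and $y<z$, then $x\neq z$, and the claim gives $\kappa(x,z)\geq1+1-1>0$. So we have an $H$-invariant linear order on $E$. The stabilizer of $o$ in $H$ is a subgroup of $A$, and Lemma \ref{lemma: realization}(3) shows that $H$ is left-orderable.
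\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: subgroups}]
Left-orderable groups are torsion-free. Conversely, centers have finite stabilizers by Proposition \ref{proposition: action}(2). A torsion-free subgroup thus acts freely on them, and Proposition \ref{proposition: free} applies.
\end{proof}

We also obtain the analogue for $G$ of the description of torsion in one-relator groups.

\begin{corollary}
Every finite subgroup of $G$ is conjugate into $\langle w\rangle$.
\end{corollary}

\begin{proof}
A nontrivial finite subgroup $K$ is cyclic by Theorem \ref{theorem: main}. It is not left-orderable, so by Proposition \ref{proposition: free} some nontrivial $g\in K$ fixes a center $c$. Since $g$ fixes no direction at $c$, it fixes no other point of $D$. As $K$ commutes with $g$, it fixes $c$, and Proposition \ref{proposition: action}(2) applies.
\end{proof}

\section{Further Questions}\label{section: questions}

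\subsection{Regularity}
Our actions are obtained by completing an ordered set, and we have no control over their smoothness. For a nontrivial word $w$ and $n\geq2$, can one always find smooth diffeomorphisms of $S^1$ on which $w$ evaluates to an element of order $n$? Which one-relator groups with torsion act faithfully by $C^1$ diffeomorphisms?

\subsection{Factors with torsion}
The dihedral groups show that Theorem \ref{theorem: main} does not extend to all circularly orderable factors, even for large $n$. In these examples $w$ is conjugate to its inverse. Is this the only obstruction for large $n$? A first case to consider is that of the groups $\langle a,b\mid a^p,b^q,w^n\rangle$.

\subsection{Other ambient groups}
The construction of $\Lambda$ relies on a splitting of $\Gamma$ with trivial edge group, which is what makes the number of axes through an edge finite. If $\Gamma$ is the fundamental group of a closed orientable surface of genus at least two and $w\neq1$, is $\Gamma/\ncl{w^n}$ circularly orderable for every $n\geq2$?

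\end{document}
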